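\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}
\newcommand{\p}{\mathbf p}
\newcommand{\q}{\mathbf q}
\newcommand{\uu}{\mathbf u}
\newcommand{\bb}{\mathbf b}
\newcommand{\cc}{\mathbf c}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\EE}{\mathcal E}
\newcommand{\MM}{\mathcal M}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The growth of Goto numbers of parameter ideals}
\author{Claude}
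\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a Noetherian local ring of dimension $d\ge1$, and let $\gamma(n)$ be the least Goto number of a parameter ideal in $\m^n$. We prove that $\gamma(n)=(d-1)n+O(1)$ if $R$ is quasi-unmixed, and that $\gamma$ is eventually constant otherwise. The proof gives a sharp lower bound for individual Goto numbers in every characteristic. The function $\gamma$ is eventually a polynomial if $d\le2$, but need not be if $d=3$. We also answer a question of Heinzer and Swanson on rings with only finitely many Goto numbers.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(R,\m)$ is a Noetherian local ring of dimension $d\ge1$. For a parameter ideal $Q$ with integral closure $\overline Q$, the \emph{Goto number} is $g(Q)=\max\{i \mid Q:\m^i\subseteq\overline Q\}$. Our starting point is the following result.

\begin{theorem}[Heinzer, Swanson {\cite[Theorem 3.1]{HS}}]\label{HS}
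If $d=1$, then every parameter ideal in a sufficiently high power of $\m$ attains the least Goto number that occurs in $R$.
\end{theorem}

To describe what happens in other dimensions we use two invariants.

\begin{definition}
Let $\gamma(n)$ be the minimum of $g(Q)$ over the parameter ideals $Q\subseteq\m^n$. Let $\delta$ be the minimum of $\dim\widehat R/P$ over the minimal primes $P$ of the completion $\widehat R$.
\end{definition}

Thus $\gamma$ is nondecreasing, and $R$ is quasi-unmixed exactly when $\delta=d$.

The known lower bounds for $d\ge2$ grew out of a theorem of Wang \cite{Wang}. Watanabe and Yoshida \cite[Theorem 6.2]{WY} prove that $\gamma(n)\ge(d-1)(n-1)$ if $R$ is Cohen--Macaulay of prime characteristic, with strict inequality if $R$ is not regular. They ask whether the hypothesis on the characteristic and the Cohen--Macaulay hypothesis are needed \cite[Questions 8.1, 8.2]{WY}. Asgharzadeh \cite{As} extends their theorem to Cohen--Macaulay rings containing a field, treats some cases in mixed characteristic, and gives a non-equidimensional ring in which the bound fails. Exact values for special parameter ideals are known when $\gr_\m(R)$ is Gorenstein \cite{GKPT} or level \cite{As}.

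Our main result covers all Noetherian local rings.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item Suppose $\delta=d\ge2$. If $Q=(f_1,\dots,f_d)$ is a parameter ideal with $f_i\in\m^{n_i}$ and $1\le n_1\le\dots\le n_d$, then
\[
g(Q)\ \ge\ (n_1-1)+\dots+(n_{d-1}-1).
\]
The inequality is strict if $R$ is Cohen--Macaulay and not regular.
\item If $\delta=d$, then $\gamma(n)=(d-1)n+O(1)$. If $\delta<d$, then $\gamma$ is eventually constant.
\item The Goto numbers of the parameter ideals in some power of $\m$ are bounded if and only if $\delta=1$.
\item If $d\le2$, then $\gamma(n)$ is a polynomial in $n$ for $n\gg0$. This fails for some rings with $d=3$.
\end{enumerate}
\end{theorem}

In particular, for $d\ge2$ the bound $\gamma(n)\ge(d-1)(n-1)$ holds for all $n$ \emph{if and only if} $R$ is quasi-unmixed. Together with (1), this completes the answers to both questions of Watanabe and Yoshida. When the $n_i$ differ, (1) improves their bound even for regular rings.

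Part (1) is proved in Section \ref{s2}, parts (2) and (3) in Section \ref{s3}, and part (4) in Sections \ref{s4} and \ref{s5}. In Section \ref{s6} we show that \cite[Question 3.12]{HS} has a positive answer when the residue field is infinite, and a negative answer in general.

\begin{remark}
We use \cite{SH} for standard facts on integral closure; in particular, integral dependence may be checked modulo the minimal primes. Extension to $\widehat R$ is a bijection on parameter ideals that preserves orders and Goto numbers \cite[Remark 2.4]{HS}, so we may always complete. For a system of parameters $f_1,\dots,f_d$, we write $[r/(f_1,\dots,f_d)]\in H^d_\m(R)$ for the \v Cech class of $r/f_1\cdots f_d$. We use the same notation for modules and for sections of line bundles. Koszul complexes lie in nonpositive cohomological degrees. A homomorphism to a valuation ring defines a valuation $v$, with value $\infty$ on the kernel.
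\end{remark}

\section{Quasi-unmixed local rings}\label{s2}

We need the following vanishing theorem.

\begin{theorem}[\cite{Bh}, {\cite[Section 3]{BMP}}, {\cite[Theorem B$^*$]{Mu}}]\label{van}
Let $(R,\m)$ be a complete local domain of dimension $d$, and let $X$ be the blowup of $\m$. Let $Y$ be a resolution of singularities of $X$ if $R/\m$ has characteristic zero, and the absolute integral closure of $X$ otherwise. Put $L=\m\OO_Y$. Then
\[
H^i_\m\bigl(\mathbf R\Gamma(Y,L^{-j})\bigr)=0\qquad\text{for all } i<d \text{ and } j\ge0 .
\]
\end{theorem}

The cited results give this vanishing for the inverse of any relatively big and semiample line bundle. This includes $j=0$, because $X\to\Spec R$ is birational.

The next lemma restricts a nonintegral element to a generic curve. It is an elementary form of the specialization results of Itoh and of Hong and Ulrich; see \cite{HU}.

\begin{lemma}\label{curve}
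Let $R$ be excellent and equidimensional, let $Q=(f_1,\dots,f_d)$ be a parameter ideal, and let $r\notin\overline Q$. Put $R(T)=R[T_1,\dots,T_{d-1}]_{\m R[T]}$. There are a minimal prime $P$ and a discrete valuation ring $(D,v)$ of the fraction field of $R/P$ with the following properties: $v(r)<v(f_d)$, and $R\to R/P$ extends to a local homomorphism $R(T)\to D$ that kills every $f_i-T_if_d$.
\end{lemma}

\begin{proof}
Choose $P$ so that $r$ is not integral over $Q$ modulo $P$. For some $j$, the normalization of $S=(R/P)[Q/f_j]$ has a height-one prime whose valuation satisfies $v(r)<v(f_j)$. By the dimension formula, its contraction to $S$ has height one. By analytic independence of parameters, $\sqrt{f_jS}=\m S$ is prime, and $S/\m S$ is a polynomial ring in the $f_i/f_j$ with $i\ne j$. So the contraction is $\m S$. Hence $f_1/f_d,\dots,f_{d-1}/f_d$ are units of $D$ whose residues are algebraically independent over $R/\m$. Send $T_i$ to $f_i/f_d$.
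\end{proof}

The first Koszul complex below is the one used to prove Skoda's theorem for adjoint ideals \cite{Li}. Watanabe and Yoshida work with the analogous test ideals.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Put $N=\sum_{i<d}(n_i-1)$. Suppose that $r\notin\overline Q$, and that either
\begin{enumerate}
\item[(a)] $r\m^N\subseteq Q$, or
\item[(b)] $r\m^{N+1}\subseteq Q$, and $R$ is Cohen--Macaulay and not regular.
\end{enumerate}
Complete $R$ and apply Lemma \ref{curve}. Then replace $R$ by the completion of $R(T)$, replace $D$ by its completion, and for $i<d$ replace $f_i$ by $f_i-T_if_d\in\m^{n_i}$. The hypotheses are preserved. Now the residue field is infinite, and there is a local homomorphism $R\to D$ that kills $f_1,\dots,f_{d-1}$ and has $v(r)<v(f_d)<\infty$.

Choose a minimal prime $P$ in its kernel. Then $\dim R/P=d$. Let $Y$ and $L$ be given by Theorem \ref{van} for $R/P$, and write $H^i_\m(\mathcal F)$ for $H^i_\m(\mathbf R\Gamma(Y,\mathcal F))$. Let $U\subseteq Y$ be the preimage of the punctured spectrum. Let $(x)=(x_1,\dots,x_d)$ be a reduction of $\m$, and put $\eta=[r/(f_1,\dots,f_d)]$. The inclusions $\OO_Y\subseteq L^{-j}$ give maps $H^d_\m(R)\to H^d_\m(L^{-j})$.

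\emph{Step 1: for $|\alpha|=N$, the class $x^\alpha\eta$ vanishes in $H^d_\m(L^{1-d})$.} In case (a) it is already zero. In case (b) it lies in the socle of $H^d_\m(R)$, so it equals $[s/(x_1,\dots,x_d)]$ with $s\in(x):\m$. Since $R$ is not regular, $s\in\m$. Thus $s/x_1\cdots x_d$ is a \v Cech cocycle of $L^{1-d}$ for the cover of $Y$ by the open sets on which the $x_i$ generate $L$. Its class in $H^{d-1}(U,\OO_U)$ therefore extends to $H^{d-1}(Y,L^{1-d})$, and has zero boundary in $H^d_\m(L^{1-d})$.

\emph{Step 2: $\eta$ vanishes in $H^d_\m(L^{-n_1-\dots-n_{d-1}})$.} As the $x_i$ generate $L$, their Koszul complex
\[
0\to L^{-j-1}\to(L^{-j})^{\oplus d}\to\dots\to L^{d-1-j}\to0
\]
is exact. For $j\ge d-1$ no exponent is positive, so Theorem \ref{van} shows that $H^d_\m(L^{-j-1})\to H^d_\m(L^{-j})^{\oplus d}$ is injective. Hence the monomials $x^\alpha$ of degree $N$ embed $H^d_\m(L^{1-d-N})$ in a sum of copies of $H^d_\m(L^{1-d})$. Since $N+d-1=n_1+\dots+n_{d-1}$, the claim follows from Step 1.

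\emph{Step 3.} Let $K$ be the Koszul complex of the maps $f_i\colon L^{-n_i}\to\OO_Y$ for $i<d$. On the punctured spectrum of $R$, the zero set of $f_1,\dots,f_{d-1}$ lies in the affine open set $f_d\ne0$. So $r/f_d$ defines a class $z\in H^0(U,K)$. Projection onto the leftmost term of $K$ gives a map
\[
H^1_\m(K)\to H^d_\m(L^{-n_1-\dots-n_{d-1}}),
\]
which is injective by Theorem \ref{van} and takes the boundary of $z$ to the image of $\pm\eta$. By Step 2, $z$ extends to $H^0(Y,K)$.

Since $Y\to\Spec R/P$ is surjective and universally closed, there are a valuation ring $D'$ dominating $D$ and a lift $\Spec D'\to Y$. The pullback of $K$ to $D'$ has zero differentials. So the extended class pulls back to an element of $D'$, and this element is $r/f_d$. This contradicts $v(r)<v(f_d)$.
\end{proof}

The next example shows that both bounds are attained, and that strictness needs more than nonregularity.

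\begin{example}
Let $R$ be regular with $\m=(x_1,\dots,x_d)$, and let $Q=(x_1^{n_1},\dots,x_d^{n_d})$. Then $x_d^{n_d-1}\in(Q:\m^{N+1})\setminus\overline Q$, so $g(Q)=N$. The same element shows that $Q$ has Goto number $N+1$ in $R[y]/(y^2)$.

In $k[[x,y,z,w]]/((x,y)\cap(z,w))$, let $Q=(x^n+z^n,y^n+w^n)$ with $n\ge2$. Then $x^{n-1}\m^n\subseteq Q$, so $g(Q)=n-1$.
\end{example}

\section{Parameter ideals in high powers of the maximal ideal}\label{s3}

Theorem \ref{main}(2) follows from Theorem \ref{main}(1) and the next two results.

\begin{proposition}\label{upper}
There is a constant $c$ with $\gamma(n)\le(d-1)n+c$ for all $n$.
\end{proposition}

\begin{proof}
Lift a homogeneous system of parameters of $\gr_\m(R)$, all of one degree $a$, to $x_1,\dots,x_d$. Then $\m^{j+a}=(x)\m^j$ for all $j\ge j_0$, say. Put $l=\lceil n/a\rceil$ and $Q=(x_1^l,\dots,x_d^l)\subseteq\m^n$. The element $x_1^{l-1}$ is not integral over $Q$, and it multiplies $(x)^{(d-1)(l-1)+1}$ into $Q$. Hence $g(Q)<(d-1)n+a+j_0$.
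\end{proof}

\begin{theorem}
If $\delta<d$, then $\gamma$ is bounded.
\end{theorem}

\begin{proof}
Let $R$ be complete, and let $P$ be a minimal prime with $e=\dim R/P<d$. Let $\q$ be the $P$-primary component of zero, and choose $c\in\m\setminus P$ with $c\q=0$. Extend $c$ to a system of parameters $c,x_2,\dots,x_e$ of $R/P$. Then $J=(c^2,x_2,\dots,x_e)+\q$ is $\m$-primary. It suffices to find, for each $n$, a parameter ideal $Q\subseteq\m^n$ with $Q:J\not\subseteq\overline Q$.

Let $\p\supseteq P+(x_2,\dots,x_e)$ be a prime with $\dim R/\p=1$, and let $v$ be the valuation of the normalization of $R/\p$. For $2\le j\le e$ put $h_j=c^n+x_j^n$, and set
\[
r=c^nh_2\cdots h_e,\qquad a_1=cr,\qquad a_j=x_jh_j .
\]
Then $v(r)<\infty$. Since $P+(c,a_2,\dots,a_e)$ is $\m$-primary,
\[
\dim R/(P+(a_1,\dots,a_e))\le1\le d-e .
\]
By prime avoidance for cosets, choose successively $f_j\in a_j+\q\m^n$, for $1\le j\le e$, outside those minimal primes of $(f_1,\dots,f_{j-1})$ that do not contain $P$. A prime that contains $f_1,\dots,f_e$ but not $P$ then has dimension at most $d-e$. Hence $\dim R/(f_1,\dots,f_e)\le d-e$.

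Complete $f_1,\dots,f_e$ to a system of parameters with elements of $\m^n$ of value greater than $v(r)$, and let $Q$ be the resulting ideal. Then $v(Q)>v(r)$, so $r\notin\overline Q$. Since $ca_j=cf_j$, the elements $rc^2$ and $rx_j$ lie in $Q$. Also $r\q=0$. Thus $rJ\subseteq Q$.
\end{proof}

We next determine when all sufficiently deep parameter ideals have small Goto number.

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $R$ be complete. Suppose that $\dim R/P=1$ for a minimal prime $P$. Choose $\q$ and $c$ as in the preceding proof, let $v$ be the valuation of the normalization of $R/P$, and choose $n$ with $\m^n\subseteq(c^2)+\q$. Given a parameter ideal $Q\subseteq\m^n$, take $f\in Q$ of least value and write $f\equiv c^2a$ modulo $\q$. Then $ca\,\m^n\subseteq(cf)\subseteq Q$ and $v(ca)<v(Q)$. So $g(Q)<n$.

For the converse, choose $x_d,\dots,x_1$ in this order by prime avoidance, so as to obtain a system of parameters with
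\begin{equation}\label{dist}
x_j\in P\quad\text{for every minimal prime } P \text{ with }\dim R/P<j .
\end{equation}
Then $(x_1^n,\dots,x_d^n)$ remains a parameter ideal modulo each minimal prime. If $\delta\ge2$, Theorem \ref{main}(1) shows that its Goto number is at least $(\delta-1)(n-1)$.
\end{proof}

\section{Two-dimensional Noetherian local rings}\label{s4}

In dimension two the error term in Theorem \ref{main}(2) is eventually constant. With Theorem \ref{HS} and Theorem \ref{main}(2), this proves the first assertion of Theorem \ref{main}(4).

\begin{theorem}\label{two}
If $R$ is quasi-unmixed and $d=2$, there is an integer $c\ge-1$ such that $\gamma(n)=n+c$ for all $n\gg0$.
\end{theorem}

\begin{proof}
We know that $\gamma(n)\ge n-1$. So it suffices to show that, for each large $n$,
\begin{equation}\label{mono}
\gamma(n+s)\le\gamma(n)+s\qquad\text{for all } s\gg0 .
\end{equation}

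Let $R$ be complete, let $\uu$ be its largest ideal of dimension at most one as a module, and put $A=R/\uu$. The $S_2$-ification $S$ of $A$ \cite{HH} is a finitely generated maximal Cohen--Macaulay $R$-module containing $A$, and $\m^{c_0}S\subseteq A$ for some $c_0$. Put $H=H^2_\m(S)$. Its Matlis dual $W$ is finitely generated, with positive depth and full support.

Choose superficial elements for $W\oplus\uu$ of two consecutive degrees. Taking monomials in them, we obtain an integer $i_0$ such that for every large $s$ there is $h\in\m^s$, outside all minimal primes, with
\begin{equation}\label{sup}
\m^{i+s}W:_Wh=\m^iW,\qquad h\m^i\uu=\m^{i+s}\uu\qquad(i\ge i_0).
\end{equation}

Fix $n\ge i_0$ and a parameter ideal $Q=(f_1,f_2)\subseteq\m^n$ with $g(Q)=\gamma(n)$. Put $i=\gamma(n)+1\ge i_0$, choose $r\in(Q:\m^i)\setminus\overline Q$, and let $\eta=[r/(f_1,f_2)]\in H$. By the dual of the first equality in \eqref{sup}, there is $\eta'\in H$ with $h\eta'=\eta$ and $\m^l\eta'=0$, where $l=i+s$.

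Choose $y$ so that $hf_1,y$ is a system of parameters, and write $\eta'=[u/(hf_1,y^l)]$ with $u\in S$. Since $hf_2\eta'=0$ and $h,y$ is $S$-regular, we have $f_2u=\alpha f_1+\beta y^l$ with $\alpha,\beta\in S$. Then
\[
\eta=[u/(f_1,y^l)]=[\beta/(f_1,f_2)],
\]
so $\beta\equiv r$ modulo $QS$. For $M\gg0$, the elements $f_1'=hf_1$ and $f_2'=hf_2+y^M$ generate a parameter ideal $Q'\subseteq\m^{n+s}$. The identity $(h\beta+y^{M-l}u)y^l=f_2'u-\alpha f_1'$ gives
\[
\eta'=[(h\beta+y^{M-l}u)/(f_1',f_2')].
\]
Modulo $Q'S$, this numerator lies in $hr+y^{M-l}S$. It is therefore represented by an element $r'\in hr+\m^{M-l-c_0}$ of $R$, and $r'\m^l$ maps into $Q'S$. Take a valuation with $v(r)<v(Q)$ whose kernel is a minimal prime. For $M\gg0$ it shows that $r'\notin\overline{Q'}$. For such $M$ we also have $r'\in\m^s$.

It remains to prove that $r'\m^l\subseteq Q'$ in $R$, when $s$ and then $M$ are large. The following choices do not depend on $s$. Take $c_1\ge i_0$ with $\m^{c_1}\subseteq Q$. By Artin--Rees, take $c_2$ with $\uu\cap\m^{j+c_2}\subseteq\m^{j+c_1}\uu$ for all $j$. Finally take a parameter ideal $\q=(x_1,x_2)\subseteq\m^a$, with $a\ge c_0+c_2$, such that $\m^{j+a}=\q\m^j$ for $j\gg0$.

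For large $s$ we have $Q'\subseteq\q^2$. We use a standard argument from the theory of links (compare \cite{Wang}). Suppose that $z\in S$ and $zx_j=a_jf_1'+b_jf_2'$ for $j=1,2$, with $a_j,b_j\in S$. Then $x_2a_1-x_1a_2\in f_2'S\subseteq\q^2S$, so $a_1,a_2\in\q S$. Likewise $b_1,b_2\in\q S$. Applying this to $z\in r'\m^{l-a}$, we see that $r'\m^l$ maps into $Q'\q S\subseteq Q'\m^{c_2}A$. For $s\ge c_2$ it follows that
\[
r'\m^l\subseteq Q'+(\uu\cap\m^{s+c_2})\subseteq Q'+\m^{s+c_1}\uu .
\]
By \eqref{sup}, $\m^{s+c_1}\uu\subseteq hQ\uu\subseteq Q'+y^M\uu$. For $M>s+c_1$, Nakayama's lemma gives $\m^{s+c_1}\uu\subseteq Q'$. This proves \eqref{mono}.
\end{proof}

\section{The least Goto number need not be eventually linear}\label{s5}

One would like Theorem \ref{two} to hold in every dimension, with slope $d-1$. We show that it does not.

\begin{theorem}\label{three}
Over each field $k$ of characteristic zero there is a three-dimensional quasi-unmixed local ring, essentially of finite type, such that
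\[
\gamma(n)\le2n\ \text{ for large odd } n,\qquad \gamma(n)\ge2n+1\ \text{ for large even } n .
\]
\end{theorem}

Since $\gamma(n)=2n+O(1)$, this function is not eventually a polynomial. The parity comes from the resultant $\Delta\in k[y_0,\dots,y_5]$ of the two binary quadrics
\[
G_1=y_0\varphi_0^2+y_1\varphi_0\varphi_1+y_2\varphi_1^2,\qquad
G_2=y_3\varphi_0^2+y_4\varphi_0\varphi_1+(y_0+y_5)\varphi_1^2 .
\]
It is an absolutely irreducible quartic, and $\Delta(y_0,0,\dots,0)=y_0^4$.

\begin{lemma}\label{res}
\leavevmode
\begin{enumerate}
\item Over $k[y,1/\Delta]$, the class $[1/(G_1,G_2)]$ equals $\sum_{a=1}^3(P_a/\Delta)\,[1/(\varphi_0^a,\varphi_1^{4-a})]$, where the $P_a$ are quadratic forms in $y$.
\item The restriction of $\Delta$ to a hyperplane is never a product of two quadratic forms.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The class is the residue functional on binary quadrics. It kills $G_1$ and $G_2$, and takes the value $4$ on their Jacobian. The determinant of the coefficients of the Jacobian, $G_1$ and $G_2$ is $\pm4\Delta$. So the functional is $G\mapsto\pm\det(G,G_1,G_2)/\Delta$.

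(2) We may assume that $k$ is algebraically closed. The hypersurface $\Delta=0$ is the image of the finite map $\mathbb P^1\times\mathbb P^3\to\mathbb P^5$ that takes linear forms $(\lambda;\mu_1,\mu_2)$ to $(\lambda\mu_1,\lambda\mu_2)$. A hyperplane pulls back to a divisor of type $(1,1)$, which has a component of degree $3$ or $4$. The map is injective off the locus of proportional pairs. That locus is irreducible of dimension three and lies in no hyperplane. So the component maps birationally onto its image, and the hyperplane section has a component of degree at least $3$.
\end{proof}

\subsection*{The construction}
Bigrade the ring
\[
\Xi=k[w_0,w_1,\sigma,p,q,t,y_1,\dots,y_5]/(p^4-\sigma q^3,\ y_1^5,\dots,y_5^5)
\]
by giving $w_0,w_1$ degree $(1,0)$; $\sigma,p,q$ degree $(0,1)$; $t$ degree $(-1,-1)$; and $y_1,\dots,y_5$ degree $(-1,0)$. Put $y_0=t\sigma$. The graded ring $\bigoplus_{j\ge0}\Xi_{(j,j)}$ is generated in degree one over $\Xi_{(0,0)}$. It is the Rees algebra of the ideal $t\,\Xi_{(1,1)}$, which is primary to the maximal ideal of the origin.

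Let $A$ be the localization of $\Xi_{(0,0)}$ at the origin, let $\n=t\,\Xi_{(1,1)}A$, and let $X$ be the blowup of $\n$. Put $L=\n\OO_X$, $E=V(t)$ and $U=X\setminus E$. Then $U$ is the punctured spectrum of $A$, and $H^0(X,L^j)=\n^j$ for $j\ge0$. An element $F\in\Xi_{(j,j)}$ is a section of $L^j$, and corresponds to $t^jF\in\n^j$.

Let $\Gamma$ be the plane quartic $p^4=\sigma q^3$, parametrized by $(\sigma:p:q)=(1:\tau^3:\tau^4)$. Up to the localization, $X$ is a bundle over $\mathbb P^1\times\Gamma$ with fiber $\Spec k[t,y_1,\dots,y_5]/(y_1^5,\dots,y_5^5)$. So $X$ is irreducible and Gorenstein of dimension three. Let $\omega$ be its canonical sheaf. Put
\[
B=k[y_0,\dots,y_5]/(y_1^5,\dots,y_5^5),\quad \bb=(y_0,\dots,y_5),\quad C=k[\tau^3,\tau^4],\quad \cc=(\tau^3,\tau^4).
\]
The two charts $\sigma=w_i=1$ are spectra of localizations of $(B\otimes_kC)[w]$. In them, $\bb$ and $\cc$ define a curve $W\cong\mathbb P^1$, which as a set is $V(t,q)$.

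Put $M=\Delta^{-1}\bb^2\subseteq B[1/y_0]$, and note that $B\subseteq\bb M$. Let
\[
\VV\ \subseteq\ \mathcal H^2_W(\OO_X)=\OO_X[1/tq]\big/\bigl(\OO_X[1/t]+\OO_X[1/q]\bigr)
\]
be the coherent subsheaf generated on these charts by $M\tau^{-1}$. The two descriptions agree because $M$ is graded. Let $I$ be the annihilator of $\VV$. Matlis duality over the Gorenstein ring $B\otimes C$ gives $\mathbf R\mathcal Hom(\OO_X/I,\OO_X)=\VV[-2]$. Hence the complex
\[
\EE=\mathbf R\mathcal Hom(I,\OO_X)
\]
has cohomology $\OO_X$ in degree $0$ and $\VV$ in degree $1$, and no other. Local and Grothendieck duality identify
\begin{equation}\label{dual}
H^i_E(\EE\otimes L^{-j})\quad\text{with the Matlis dual of}\quad H^{3-i}(X,I\omega L^j).
\end{equation}

\begin{lemma}\label{h1}
We have $H^1_E(\EE)=0$ and $H^2(X,\omega)=0$.
\end{lemma}

\begin{proof}
Put $\mathcal T=\OO_X[1/t]/\OO_X$. Then $H^1_E(\EE)=\Hom(I,\mathcal T)$. An element of this group is a section of $\mathcal T$ off $W$ that lies in $\mathcal T+\mathcal T\tau^{-1}$ near $W$. On $\mathbb P^1\times\Gamma$, the sheaf $\mathcal T$ is a sum of line bundles $\OO(a,-j)$ with $j\ge1$. On the normalization of $\Gamma$ these have degree $-4j$, so they have no nonzero section with at most a simple pole at $\tau=0$. Thus $H^1_E(\EE)=0$. By \eqref{dual}, $H^2(X,I\omega)=0$. Since $\dim W=1$, this group maps onto $H^2(X,\omega)$.
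\end{proof}

Choose $b\ge1$ so that $I\omega L^b$ is globally generated and $H^2(X,L^{b-42})=0$. Put $\Omega=H^0(X,I\omega L^b)$, $e=2b+1$ and $R_0=k+\n^e$. With $\varepsilon_1^2=\varepsilon_2^2=0$, define
\[
R=R_0\ \oplus\ \n^{b+1}\varepsilon_1\ \oplus\ \Omega\,\varepsilon_2\ \oplus\ \n^{b+1}\Omega\,\varepsilon_1\varepsilon_2 .
\]
This is a three-dimensional local ring, essentially of finite type over $k$, with a unique minimal prime. So it is quasi-unmixed. For $N=ne$ we have
\begin{equation}\label{power}
\m^{2n+1}=\n^{2N+e}\oplus\n^{2N+b+1}\varepsilon_1\oplus\n^{2N}\Omega\,\varepsilon_2\oplus\n^{2N-b}\Omega\,\varepsilon_1\varepsilon_2 .
\end{equation}
Also $\n^{j-b}\Omega=H^0(X,I\omega L^j)$ for $j\gg0$. Note that $N$ and $n$ have the same parity. Theorem \ref{three} follows from the next two propositions.

\begin{proposition}
If $n$ is large and odd, then $\gamma(n)\le2n$.
\end{proposition}

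\begin{proof}
Substitute $\varphi_i=w_i^{(N+1)/2}$ in $G_1$ and $G_2$, and consider the following sections of $L^N$:
\begin{gather*}
F_1=\sigma^NG_1+q^Nw_1^N,\qquad F_2=\sigma^NG_2+q^Nw_0^N,\\
F_3=q\sigma^{N-1}w_0^N,\qquad \rho=p\sigma^{N-1}w_0^N .
\end{gather*}
The $F_i$ have no common zero with $\sigma=0$. On $\sigma=1$, modulo nilpotents, $G_1=tw_0^{N+1}$ and $G_2=tw_1^{N+1}$. There the ideal $(F)=(F_1,F_2,F_3)$ contains $q$ and $t$ where $w_0\ne0$. Near $w_0=0$ it contains
\[
w_1^NF_2-w_0^NF_1=t(w_1^{2N+1}-w_0^{2N+1}),
\]
and hence $t$ and $q^N$. So $V(F)=W$. As the $21$st power of the nilradical is zero, $t^{21}\in(F)$ locally on $X$.

Therefore $f_i=t^NF_i$ generate a parameter ideal $Q\subseteq\m^n$. Put $r=t^N\rho$. The monomial valuation over $k(w)$ with $v(t)=4$ and $v(\tau)=1$ shows that $r\notin\overline Q$. We prove that $r\m^{2n+1}\subseteq Q$.

Let $\eta=[\rho/(F_1,F_2,F_3)]\in H^2(X\setminus W,L^{-2N})$. On $\sigma=1$, the $F_i$ are obtained from $G_1,G_2,q$ by a matrix of determinant $w_0^N$, so there $\eta=[p/(G_1,G_2,q)]$. Since $p/q=\tau^{-1}$, Lemma \ref{res}(1) shows that the boundary of $\eta$ in
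\[
H^3_W(L^{-2N})=H^1\bigl(W,\mathcal H^2_W(\OO_X)\otimes L^{-2N}\bigr)
\]
comes from $H^1(W,\VV\otimes L^{-2N})$. For $s\in H^0(X,I\omega L^{2N})$, the class $s\eta$ therefore has zero boundary. By Lemma \ref{h1},
\begin{equation}\label{kill}
s\eta=0 .
\end{equation}

Now let $\MM$ be $L^b$ or $I\omega$, and let $s\in H^0(X,\MM L^{2N})$. Let $K'$ be the Koszul complex of the three maps $f_i\colon L^{-N}\to\OO_X$. The cohomology sheaves of $K'\otimes\MM$ are supported on the curve $W$ and are killed by $t^{21}$. So $t^{42}$ kills the hypercohomology of every twist of this complex. Thus $rs$ vanishes in $H^0(X,K'\otimes\MM L^{3N-\kappa})$ for $\kappa\ge42$. It is then the image of a hypercohomology class $\xi$ of the truncated complex
\[
\MM L^{-\kappa}\to(\MM L^{N-\kappa})^{\oplus3}\to(\MM L^{2N-\kappa})^{\oplus3}.
\]
The projection $\xi'\in H^2(X,\MM L^{-\kappa})$ of $\xi$ restricts to $\pm s\eta$ on $U$.

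Take first $\kappa=42$. If $\MM=L^b$, then $\xi'=0$ by the choice of $b$. If $\MM=I\omega$, then by \eqref{kill} the class $\xi'$ lies in the kernel of
\[
H^2(X,\MM L^{-42})\to H^2(U,\MM)=\varinjlim_\kappa H^2(X,\MM L^{-\kappa}).
\]
This kernel is finitely generated. So we can make $\xi'=0$ by increasing $\kappa$ to a value independent of $n$ and $s$. For large $n$ we have $H^1(X,\MM L^{N-\kappa})=0$, and so $\xi$ comes from global sections of the last term. That is,
\[
rs\in(f_1,f_2,f_3)\,H^0(X,\MM L^{2N-\kappa}).
\]
For large $n$, the module of sections on the right lies in $\n^e$ or in $\n^{b+1}\Omega$, respectively. By \eqref{power}, $r\m^{2n+1}\subseteq Q$.
\end{proof}

\begin{proposition}
If $n$ is large and $\gamma(n)\le2n$, then $n$ is odd.
\end{proposition}

\begin{proof}
Let $Q=(f_1,f_2,f_3)\subseteq\m^n$ be a parameter ideal, and let $r\in(Q:\m^{2n+1})\setminus\overline Q$.

\emph{Step 1: passage to $X$.} The last summand of $R$ is an ideal killed by the kernel of $R\to R_0$. Its top local cohomology is $H^2(U,\omega)$, and this injects into $H^3_\m(R)$. Replace $r$ and the $f_i$ by their images in $R_0$. Then $f_i\in\n^N$, the element $r$ is still not integral over $(f_1,f_2,f_3)$, and by \eqref{power} the class $\eta=[r/(f_1,f_2,f_3)]$ satisfies
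\begin{equation}\label{kill2}
s\eta=0\ \text{ in } H^2(U,\omega)\qquad\text{for all } s\in H^0(X,I\omega L^{2N}).
\end{equation}
The construction commutes with extension of $k$. Apply Lemma \ref{curve} and replace $k$ by $k(T_1,T_2)$. We may then assume that there is a map $\Spec D\to X$, centered on $E$, that kills $f_1$ and $f_2$, kills neither $t$ nor $q$, and has $v(r/f_3)<0$.

Let $F_1,F_2$ be the sections of $L^N$ given by $f_1,f_2$, and let $K$ be their Koszul complex. As in Section \ref{s2}, $r/f_3$ defines a class $z\in H^0(U,K)$. We have $H^1_E(\EE)=0$ by Lemma \ref{h1}, and $H^2_E(\EE\otimes L^{-N})=0$ for large $n$ by \eqref{dual}. Hence
\[
H^1_E(K\otimes\EE)\to H^3_E(\EE\otimes L^{-2N})
\]
is injective. It takes the boundary of $z$ to the image of $\pm\eta$, which is zero by \eqref{dual} and \eqref{kill2}. So $z$ extends to a class in $H^0(X,K\otimes\EE)$. Off $W$ we have $\EE=\OO_X$. Since $v(r/f_3)<0$, the center $P_0$ of $D$ lies on $W$.

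\emph{Step 2: the local form of $z$.} Let $P\in W$ and $\OO=\OO_{X,P}$. The stalk $\EE_P$ is represented by the subcomplex of the \v Cech complex $\OO[1/t]\oplus\OO[1/q]\to\OO[1/tq]$ whose degree-one term is the preimage of $\VV_P$. So the germ of $z$ is represented by $z_1\in\OO[1/t]$, $z_2\in\OO[1/q]$ and $g_1,g_2\in M\OO$ with
\begin{equation}\label{cocycle}
z_1-z_2=(F_1g_1+F_2g_2)\tau^{-1},
\end{equation}
and its restriction to $U$ is the class of $z_1$.

Put $Z=(C+C\tau^{-1})/C$. The modules $\OO$, $M\OO$, $\OO[1/t]$ and their quotients by one another are flat over $C$. In $\OO[1/t]\otimes_C(C[1/q]/C)$, the class of \eqref{cocycle} lies both in $\OO\otimes_C(C[1/q]/C)$ and in $M\OO\otimes_CZ$. It therefore lies in $\OO\otimes_CZ$. So there is $s\in\OO$ with
\begin{equation}\label{s}
z_2+s\tau^{-1}\in\OO,\qquad s\equiv F_1g_1+F_2g_2\pmod{\cc M\OO}.
\end{equation}

Take $P=P_0$. By \eqref{cocycle}, both $z_1$ and $z_2$ map to $r/f_3$ in the fraction field of $D$. Thus \eqref{s} gives
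\[
v(\tau)>v(s)\ge3v(\tau)-2v(t).
\]
Hence $v(t)>v(\tau)>v(s)$, and so
\begin{equation}\label{unit}
s\notin(\bb,\cc,F_1,F_2)\,\OO_{X,P_0}.
\end{equation}

From now on we work on the surface $Y\subseteq X$ defined by $\cc$. At each $P\in W$, \eqref{s} gives
\begin{equation}\label{key}
s\Delta=F_1H+F_2H',\qquad H=\Delta g_1,\ H'=\Delta g_2\in\bb^2\OO_{Y,P}.
\end{equation}
Since $\OO_{Y,P}/\bb^5=\OO_{W,P}[y]/(y)^5$, we may compare the terms of degree at most four in $y$. Subscripts on $s$, $H$ and $H'$ will denote homogeneous parts.

\emph{Step 3: $F_1$ and $F_2$ both vanish on $W$.} Suppose not. Then $\Lambda=\OO_{W,P_0}$ is a discrete valuation ring; let $\pi$ be a uniformizer. After an invertible $\Lambda$-linear change of $F_1,F_2$ in \eqref{key}, their constant terms are $\pi^l$ and $0$. By \eqref{unit}, $s_0\ne0$ and $\pi^l/s_0\in\pi\Lambda$. Let $a$ be the linear part of $F_1$, and let $\lambda$ and $\mu$ be the linear and quadratic parts of $F_2$. In degrees two, three and four, \eqref{key} reads
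\[
H_2=0,\qquad \pi^lH_3+\lambda H_2'=0,\qquad s_0\Delta=\pi^lH_4+aH_3+\lambda H_3'+\mu H_2' .
\]
Choose a primitive linear form $\lambda_0$ dividing $\lambda$. It also divides $H_3$. So in the polynomial ring $\Lambda[y]/(\lambda_0)$ we have
\[
s_0\bigl(\Delta-(\pi^l/s_0)H_4\bigr)=\mu H_2' .
\]
By Gauss's lemma, the expression in parentheses is a product of two quadratic forms over $\Lambda$. Reducing modulo $\pi$ contradicts Lemma \ref{res}(2).

\emph{Step 4: parity.} Through the map $\EE\to\VV[-1]$ and reduction modulo $\cc$, the class $z$ gives a global section of the Koszul homology sheaf $\mathcal H_1(F_1,F_2;M\OO_Y/\OO_Y)$. Its germs are the pairs $(g_1,g_2)$. By Step 3, this sheaf maps to
\[
(M\OO_Y/\bb M\OO_Y)\otimes(L^{-N})^{\oplus2}.
\]
This is a vector bundle on $W$ with no nonzero sections for large $n$. Hence $H,H'\in\bb^3\OO_{Y,P}$ at every $P\in W$.

The connecting homomorphism also maps the homology sheaf to $\OO_Y/(F_1,F_2)$, and from there to $\OO_W$. Our section goes to the section with germs $s_0$. So $s_0$ is a constant, and it is nonzero by \eqref{unit}.

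Let $\lambda_1$ and $\lambda_2$ be the linear parts of $F_1$ and $F_2$. They are linear in $y$ and of degree $N+1$ in $w_0,w_1$. In degree four, \eqref{key} gives $\Delta\in(\lambda_1,\lambda_2)\,\OO_{W,P}[y]$ for every $P\in W$. So, over $\overline k$, the binary forms $\lambda_1$ and $\lambda_2$ have no common root whenever $\Delta(y)\ne0$. Their resultant, which has degree $2(N+1)$ in $y$, is therefore a nonzero constant times a power of the irreducible quartic $\Delta$. Thus $N$ is odd, and so is $n$.
\end{proof}

Our example is neither reduced nor Cohen--Macaulay, and we do not know the answers to the following.

\begin{question}
If $R$ is quasi-unmixed, is $\gamma(n)-(d-1)n$ eventually periodic? Is it eventually constant if $R$ is Cohen--Macaulay?
\end{question}

\section{Rings with finitely many Goto numbers}\label{s6}

Let $\mathcal G(R)$ be the set of Goto numbers of parameter ideals of $R$. For $d=1$, Heinzer and Swanson show that $\mathcal G(R)$ is finite if the nilradical of $\widehat R$ has finite length, and they ask about the converse \cite[Corollary 3.6, Question 3.12]{HS}. The parameters $y+x^n$ used below come from \cite[Theorem 3.8]{HS}; what we add is the choice of $y$.

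\begin{theorem}\label{fin}
Assume that $R/\m$ is infinite. Then $\mathcal G(R)$ is finite if and only if $d=1$ and the nilradical of $\widehat R$ has finite length.
\end{theorem}

\begin{proof}
Only necessity remains to be proved. Let $R$ be complete. For a minimal prime $P$ with $\dim R/P=1$, let $v_P$ be the valuation of the normalization of $R/P$. Since $R/\m$ is infinite, no ideal is a finite union of strictly smaller ideals.

Suppose that $d=1$ and that the nilradical has infinite length. Factoring out the nilpotent ideal $H^0_\m(R)$ does not increase Goto numbers. So we may assume that $R$ is Cohen--Macaulay and not reduced. In the total quotient ring $K$, choose $y_0$ whose components in the local factors of $K$ are all nonzero, and at least one of which is nilpotent. Then $J=y_0K\cap R$ is a proper ideal.

The annihilator of $y_0$ is nilpotent, so the functions $zy_0\mapsto v_P(z)$ are well defined on $J$. Choose $y\in J$ that minimizes all of them. Then every $z\in K$ with $zy\in R$ satisfies $v_P(z)\ge0$ for all $P$.

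Let $x$ be a parameter. For large $n$, so is $f=y+x^n$. If $r\m^n\subseteq fR$ and $z=r/f$, then $zx^n\in R$, and so $zy=r-zx^n\in R$. Hence $r$ is integral over $fR$. Thus $g(fR)\ge n$.

Now suppose that $d\ge2$. Let $\p$ be the intersection of the minimal primes of dimension at least two. Choose $y\in\p$ with $v_P(y)=v_P(\p)$ for every minimal prime $P$ of dimension one. Take $x_1,\dots,x_d$ as in \eqref{dist}. For large $n$, the ideal $Q=(y+x_1^n,x_2^n,\dots,x_d^n)$ is a parameter ideal, and $v_P(Q)=v_P(\p)$ for these $P$.

Let $r\in Q:\m^{n-1}$. By Theorem \ref{main}(1), $r$ is integral over $Q$ modulo $\p$, and hence over $\m^n$ modulo $\p$. Since $R/\p$ is complete and reduced, Rees's theorem \cite[Chapter 9]{SH} gives $r\in\p+\m^{n-c}$, with $c$ independent of $n$ and $r$. For large $n$ it follows that $v_P(r)\ge v_P(Q)$ for the remaining minimal primes. So $g(Q)\ge n-1$.
\end{proof}

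The hypothesis on the residue field is needed in every dimension.

\begin{example}
Let $R_1$ be any $d$-dimensional complete local ring with finite residue field $k$. Let $(R_2,\m_2)$ be the completed homogeneous coordinate ring of the set of all $k$-points of $\mathbb P^d$, and put $R=R_1\times_kR_2$. The normalization of $R_2$ is $\prod_ik[[t]]$, with one factor for each point. There is $a\ge1$ with $\m_2^j=\prod_it^jk[[t]]$ for all $j\ge a$.

Let $Q$ be a parameter ideal of $R$, and let $s_i$ be its order in the $i$th factor. Then $Q\supseteq\prod_it^{a+s_i}k[[t]]$. Any $d$ linear forms vanish at some $k$-point of $\mathbb P^d$, so the largest order, say $s_1$, is at least $2$.

If $s_1>a$, let $r=(t^{s_1-1},0,\dots,0)\in\m_2$. Otherwise let $r\in\m_2$ be a linear form that does not vanish at the first point. In both cases $r\notin\overline Q$ and $r\m^{2a}\subseteq Q$. So $\mathcal G(R)$ is finite.

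For $R_1=k[[x,y]]/(y^2)$, the ring $R$ is one-dimensional and complete, and its nilradical has infinite length. Thus \cite[Question 3.12]{HS} has a negative answer over every finite field.
\end{example}

\end{document}
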